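\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,textwidth=15.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
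\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Enr}{\mathrm{Enr}_{\mathcal V}}
\newcommand{\ENR}{\widehat{\mathrm{Enr}}_{\mathcal V}}
\newcommand{\PrV}{\mathrm{Pr}_{\mathcal V}}
\newcommand{\PrS}{\mathrm{Pr}_{\mathcal S}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator*{\colim}{colim}

\title{Tensor products of enriched $\infty$-categories for arbitrary classes of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

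\begin{document}

\begin{abstract}
Let $\mV$ be a presentably $\bE_{k+1}$-monoidal $\infty$-category. For a set $\mH$ of weights, Heine has constructed a presentably $\bE_k$-monoidal structure on small $\mV$-enriched $\infty$-categories with $\mH$-weighted colimits. We extend this tensor product to every class of small weights without leaving locally small enriched $\infty$-categories. The resulting $\bE_k$-monoidal $\infty$-category is Heine's when $\mH$ is a set, and is that of presentable $\mV$-modules when $\mH$ contains all weights. It is presentable if and only if $\mH$ is generated by a set. If $\mH$ is generated by a set together with the $\kappa$-filtered colimits, it is closed and consists exactly of the accessible enriched $\infty$-categories with $\mH$-weighted colimits. It is not closed in general, and its closedness for all classes containing the filtered colimits is equivalent to Vop\v{e}nka's principle.
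\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of higher algebra takes place in monoidal $\infty$-categories whose objects are themselves $\infty$-categories. Lurie \cite[\S 4.8.1]{HA} supplies two basic examples, the first of which goes back to Kelly \cite[\S 6.5]{Kelly} for ordinary enriched categories:
\begin{enumerate}
\item the small $\infty$-categories with colimits of a given set of shapes,
\item the presentable $\infty$-categories, which have colimits of all small shapes.
\end{enumerate}
Heine \cite{Heine} carries both examples over to $\infty$-categories enriched in a presentably $\bE_{k+1}$-monoidal $\infty$-category $\mV$, where shapes are replaced by weights. His main theorem \cite[Theorem 1.2]{Heine} concerns a \emph{set} $\mH$ of small weights. It equips the $\infty$-category $\Enr(\mH)$ of small $\mV$-categories with $\mH$-weighted colimits with a presentably $\bE_k$-monoidal structure, whose internal hom consists of the functors preserving these colimits. For a proper class of weights he obtains a closed monoidal structure on a much larger $\infty$-category $\ENR(\mH)$, whose objects need not have morphism objects in $\mV$ \cite[Theorem 1.6]{Heine}. For the class of all weights this structure restricts to presentable $\mV$-modules. Reutter and Zetto \cite{RZ} give another approach to the case $\mH=\emptyset$ and to the monoidality of presheaves.

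Many classes of interest lie between these two examples: the filtered colimits, the weakly contractible colimits, all conical colimits, all lax colimits. The goal of this paper is to remove the hypothesis that $\mH$ is a set while keeping local smallness. Simply deleting the hypothesis makes the theorem false, already for enrichment in the $\infty$-category $\mS$ of spaces (Theorem \ref{nosmall}). Smallness of the enriched $\infty$-category has to be replaced by smallness of a presentation.

We call an object of $\ENR(\mH)$ \emph{$\mH$-presentable} if it is built by small colimits from free $\mH$-cocompletions of small $\mV$-categories. We write $\PrV(\mH)\subset\ENR(\mH)$ for the full subcategory of these objects.

\begin{theorem}[Theorems \ref{monoidal} and \ref{presentable}, Proposition \ref{bounded}, Corollary \ref{allweights}]\label{A}
Let $1\le k\le\infty$, let $\mV$ be a presentably $\bE_{k+1}$-monoidal $\infty$-category and let $\mH$ be any class of small weights.
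\begin{enumerate}
\item Every $\mH$-presentable $\mV$-category is locally small. The $\infty$-category $\PrV(\mH)$ has small colimits and an $\bE_k$-monoidal structure compatible with them. The free cocompletion $\Enr\to\PrV(\mH)$ is $\bE_k$-monoidal.
\item If $\mH$ is a set, then $\PrV(\mH)=\Enr(\mH)$. If $\mH$ is the class of all small weights, then $\PrV(\mH)=\LMod_\mV(\PrL)$.
\item The $\infty$-category $\PrV(\mH)$ is presentable if and only if $\mH$ is generated by a set.
\end{enumerate}
\end{theorem}

The existence of the monoidal structure is a fairly formal consequence of Heine's work. The more difficult questions are what the $\mH$-presentable $\mV$-categories are and whether they have internal homs. We call $\mH$ \emph{accessible} if it is generated by a set of weights together with the conical $\kappa$-filtered colimits, for some regular cardinal $\kappa$.

\begin{theorem}[Theorem \ref{closed}]\label{B}
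Let $\mH$ be an accessible class of weights. A $\mV$-category with $\mH$-weighted colimits is $\mH$-presentable if and only if it is accessible. The $\bE_k$-monoidal structure on $\PrV(\mH)$ is closed, and the internal hom is the $\mV$-category of functors preserving $\mH$-weighted colimits.
\end{theorem}

One would like closedness for every class. This fails for the class of all coproducts, and it cannot be repaired by admitting more locally small $\infty$-categories (Proposition \ref{coproducts}). For $\mV=\mS$ and classes containing the weakly contractible colimits, the hypothesis of Theorem \ref{B} is necessary for closedness (Theorem \ref{contractible}). Whether it can be weakened to the mere presence of filtered colimits depends on set theory:

\begin{theorem}[Theorem \ref{vopenka}]\label{C}
The following are equivalent:
\begin{enumerate}
\item Vop\v{e}nka's principle holds.
\item For all $\mV$ and $\kappa$, every class of weights containing the $\kappa$-filtered colimits is accessible.
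\item For all $\mV$ and $\kappa$ and every such class $\mH$, the monoidal structure on $\PrV(\mH)$ is closed.
\item For every class $\mK$ of small $\infty$-categories containing the filtered ones, $\PrS(\mK)$ is closed.
\end{enumerate}
\end{theorem}

The table collects the cases in which we identify the objects. The monoidal structure is closed in each of them.
\begin{center}
\begin{tabular}{|l|l|}
\hline
The class $\mH$ & The $\mH$-presentable $\mV$-categories\\ \hline
a set, or a bounded class (Definition \ref{defbounded}) & small, with $\mH$-weighted colimits\\ \hline
an accessible class & accessible, with $\mH$-weighted colimits\\ \hline
all small weights & presentable $\mV$-modules\\ \hline
\end{tabular}
\end{center}
We do not obtain an intrinsic criterion for closedness that covers every class.

The closest precedent for Theorem \ref{B} that we know is due to Di Liberti \cite[\S 3]{DL}. He shows that ordinary accessible categories with filtered colimits form a monoidal closed 2-category, which is the case of enrichment in sets and filtered colimits alone. Our definition of $\mH$-presentability is modelled on Stefanich's description of presentable $\infty$-categories as the compact objects, relative to the universe, among cocomplete ones \cite[\S 5.1]{Stefanich}. Saturated classes and free cocompletions are studied in \cite{AK,KS,Rezk}. The interleaving of chains in Lemma \ref{chain} is an idea of Ulmer, developed for ordinary categories by Positselski \cite{Pos}. The link between large cardinals and localizations of spaces comes from \cite{CSS,Prz}, and our counterexample in the absence of Vop\v{e}nka's principle uses groups constructed by Prze\'zdziecki \cite{Prz}.

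\subsection{Notation and terminology}

We work with three universes, whose elements are called small, large and very large. A \emph{set} is small, and a \emph{class} is a possibly large collection of small objects. Cardinals are small, except for the inaccessible cardinal $\sigma$ that bounds the small universe.

Throughout, $1\le k\le\infty$ and $\mV$ is a presentably $\bE_{k+1}$-monoidal $\infty$-category. We write
\begin{itemize}
\item $\Enr$ for the $\infty$-category of small $\mV$-enriched $\infty$-categories,
\item $\ENR$ for the $\infty$-category of large $\infty$-categories quasi-enriched in $\mV$ in the sense of \cite{Heine}, that is, enriched in the completion of $\mV$ under large $\sigma$-filtered colimits,
\item $\Mor_\mC(X,Y)$ for morphism objects and $\Map$ for mapping spaces,
\item $\mP(\mA)$ for the enriched presheaves on $\mA\in\Enr$, and $y$ for the Yoneda embedding,
\item $\mM^\lambda$ for the $\lambda$-compact objects of an $\infty$-category $\mM$.
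\end{itemize}
We call the objects of $\ENR$ \emph{$\mV$-categories}. Such an object is \emph{locally small} if its morphism objects lie in $\mV$. Functors and adjunctions between $\mV$-categories are enriched, and full subcategories are closed under equivalences. A \emph{presentable $\mV$-module} is an object of $\LMod_\mV(\PrL)$. A monoidal structure is \emph{closed} if tensoring with any object, on either side, has a right adjoint.

\section{Weighted colimits}

In this section we state the results of \cite{Heine} that we use, and we recall the saturation of a class of weights.

\subsection{The tensor product of large enriched $\infty$-categories}

A \emph{weight} is a pair $(\mJ,W)$ with $\mJ\in\Enr$ and $W\in\mP(\mJ)$. We write $W*F$ for the $W$-weighted colimit of a functor $F:\mJ\to\mC$. A small $\infty$-category $K$ generates a free $\mV$-category, again denoted by $K$. The constant presheaf on the tensor unit is the weight for conical $K$-indexed colimits, and in this way we regard classes of small $\infty$-categories as classes of weights.

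\begin{notation}
Let $\mH$ be a class of weights. We write $\ENR(\mH)\subset\ENR$ for the subcategory of $\mV$-categories having $\mH$-weighted colimits and functors preserving them. We call these \emph{$\mH$-cocomplete} and \emph{$\mH$-cocontinuous}. The small objects span $\Enr(\mH)$. The \emph{$\mH$-closure} of a collection of objects of $\mC\in\ENR(\mH)$ is the smallest full subcategory that contains them and is closed under $\mH$-weighted colimits. We write $\all$ for the class of all weights and $\Filt_\kappa$ for the class of small $\kappa$-filtered $\infty$-categories.
\end{notation}

The following statements are contained in \cite[Theorems 1.1 and 1.6, \S\S 2.3, 3, 4, 5.2]{Heine}. Theorem 1.1 of loc.\ cit.\ is applied in the large universe, where a class of small weights is a set.

\begin{theorem}[Heine]\label{heine}
Let $\mH\subset\mH'$ be classes of weights.
\begin{enumerate}
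\item The $\infty$-category $\ENR(\mH)$ has small colimits and a closed $\bE_k$-monoidal structure $\ot_\mH$. Maps $\mC\ot_\mH\mD\to\mX$ correspond to functors $\mC\ot\mD\to\mX$ that are $\mH$-cocontinuous in each variable. Here $\ot=\ot_\emptyset$, and this tensor product restricts to $\Enr$.
\item The internal hom $\Fun^\mH(\mC,\mD)$ consists of the $\mH$-cocontinuous functors, and its $\mH$-weighted colimits are formed objectwise. The functor $\Fun^\mH(\mC,-)$ preserves fully faithful functors.
\item The inclusion $\ENR(\mH')\subset\ENR(\mH)$ has an $\bE_k$-monoidal left adjoint, and the components of the unit are fully faithful.
\item The left adjoint $\mP_\mH:\ENR\to\ENR(\mH)$ sends a small $\mA$ to the $\mH$-closure of the representables in $\mP(\mA)$. Moreover $\mP_\all(\mA)=\mP(\mA)$.
\item There is an $\bE_k$-monoidal equivalence $\ENR(\all)\simeq\LMod_\mV(\Cat^{\mathrm{cc}}_\infty)$, where $\Cat^{\mathrm{cc}}_\infty$ is the $\infty$-category of large $\infty$-categories with small colimits, and modules carry the relative tensor product.
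\item For a weight $(\mJ,W)$ and a presentable $\mV$-module $\mM$, the $\infty$-category $\Fun(\mJ,\mM)$ of enriched functors is presentable. Its limits and colimits are formed objectwise, and $W*(-):\Fun(\mJ,\mM)\to\mM$ preserves small colimits.
\end{enumerate}
\end{theorem}

For $k=1$ there are two internal homs, with the same underlying $\infty$-category. All our arguments apply to either one.

\begin{notation}
We write $\E:\ENR(\mH)\to\ENR(\all)$ for the left adjoint of the inclusion. We regard $\mC$ as a full subcategory of $\E(\mC)$, where it is closed under $\mH$-weighted colimits.
\end{notation}

\subsection{Saturation}

\begin{definition}
The \emph{saturation} $\mH^*$ of $\mH$ is the class of weights $(\mJ,W)$ with $W\in\mP_\mH(\mJ)$. We say that $\mH$ is \emph{generated by} $\mH_0$ if $\mH^*=\mH_0^*$. We call $\mH$ \emph{accessible} if it is generated by $\mH_0\cup\Filt_\kappa$ for a set $\mH_0$ and a regular cardinal $\kappa$.
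\end{definition}

Since $W\simeq W*y$, we have $\mH\subset\mH^*$. For ordinary enriched categories the next lemma is due to Albert and Kelly \cite{AK}, and for $\mV=\mS$ it is in \cite{Rezk}.

\begin{lemma}\label{saturation}
We have $\ENR(\mH)=\ENR(\mH^*)$. The class $\mH^*$ is stable under the left Kan extensions $f_!:\mP(\mJ)\to\mP(\mJ')$ along functors $f:\mJ\to\mJ'$. If $\mH_0\subset\mH^*$, then $\mH_0^*\subset\mH^*$.
\end{lemma}

\begin{proof}
Let $\mC$ be $\mH$-cocomplete and $F:\mJ\to\mC$ a functor. The functor $(-)*F:\mP(\mJ)\to\E(\mC)$ preserves small weighted colimits and sends representables into $\mC$. Hence it sends $\mP_\mH(\mJ)$ into $\mC$. So $\mC$ has $\mH^*$-weighted colimits, and they are computed in $\E(\mC)$. An $\mH$-cocontinuous functor $G$ preserves them because $\E(G)$ does.

In particular $\mP_\mH(\mJ')$ is closed in $\mP(\mJ')$ under $\mH^*$-weighted colimits. This gives the last claim, and also the second, since $f_!W\simeq W*(yf)$.
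\end{proof}

\section{A monoidal structure for an arbitrary class of weights}

In this section we construct the tensor product and compare it with the one on small $\mV$-categories. We fix a class of weights $\mH$.

\subsection{$\mH$-presentable enriched $\infty$-categories}

\begin{definition}
Let $\PrV(\mH)\subset\ENR(\mH)$ be the smallest full subcategory that contains $\mP_\mH(\mA)$ for all $\mA\in\Enr$ and is closed under small colimits. We call its objects \emph{$\mH$-presentable}.
\end{definition}

By Lemma \ref{saturation} this notion depends only on $\mH^*$.

\begin{construction}
For $\mC\in\ENR(\mH)$ and a set $S$ of morphisms of $\mC$, let $\mC[S^{-1}]$ be the pushout in $\ENR(\mH)$ of
\[
\mC\longleftarrow\coprod_S\mP_\mH([1])\longrightarrow\coprod_S\mP_\mH([0]).
\]
Maps out of $\mC[S^{-1}]$ are the $\mH$-cocontinuous functors out of $\mC$ that invert $S$. If $\mC$ is $\mH$-presentable, so is $\mC[S^{-1}]$.
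\end{construction}

\begin{lemma}\label{generated}
Let $\mC$ be $\mH$-presentable. Then $\E(\mC)$ is a presentable $\mV$-module, and $\mC$ is the $\mH$-closure of a set of objects. In particular $\mC$ is locally small.
\end{lemma}

\begin{proof}
Both properties hold for $\mP_\mH(\mA)$, so it suffices to show that both are stable under small colimits. The presentable $\infty$-categories are the $\sigma$-compact objects of $\Cat^{\mathrm{cc}}_\infty$ \cite[\S 5.1]{Stefanich} and so are closed under small colimits. Since $\E$ and the forgetful functor $\LMod_\mV(\Cat^{\mathrm{cc}}_\infty)\to\Cat^{\mathrm{cc}}_\infty$ preserve colimits, the first property is stable.

Let $\mC=\colim_i\mC_i$, where each $\mC_i$ is the $\mH$-closure of a set. Let $\mC'\subset\mC$ be the $\mH$-closure of the images of these sets. Every $\mC_i\to\mC$ lands in $\mC'$. Hence the identity of $\mC$ factors through $\mC'$, and $\mC'=\mC$.
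\end{proof}

\begin{theorem}\label{monoidal}
\leavevmode
\begin{enumerate}
\item The full subcategory $\PrV(\mH)\subset\ENR(\mH)$ contains the tensor unit and is closed under $\ot_\mH$. So it is $\bE_k$-monoidal, compatibly with small colimits.
\item The functor $\mP_\mH:\Enr\to\PrV(\mH)$ is $\bE_k$-monoidal. For $\mH\subset\mH'$ the left adjoint of Theorem \ref{heine}(3) restricts to an $\bE_k$-monoidal functor $\PrV(\mH)\to\PrV(\mH')$ that preserves small colimits.
\item For $\mC,\mD\in\PrV(\mH)$ the tensor product $\mC\ot_\mH\mD$ is the $\mH$-closure of the objects $X\ot Y$, for $X\in\mC$ and $Y\in\mD$, in the presentable $\mV$-module $\E(\mC)\ot_\mV\E(\mD)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The unit is $\mP_\mH([0])$, and $\mP_\mH(\mA)\ot_\mH\mP_\mH(\mB)\simeq\mP_\mH(\mA\ot\mB)$. As $\ot_\mH$ preserves colimits in each variable, (1) follows by induction over the construction of first one variable and then the other. The left adjoint in (2) preserves colimits and sends $\mP_\mH(\mA)$ to $\mP_{\mH'}(\mA)$, which proves (2).

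For (3) we use the embedding $\mC\ot_\mH\mD\subset\E(\mC\ot_\mH\mD)\simeq\E(\mC)\ot_\mV\E(\mD)$. The universal functor $\mC\ot\mD\to\mC\ot_\mH\mD$ factors through the $\mH$-closure in question. By the universal property so does the identity of $\mC\ot_\mH\mD$.
\end{proof}

The next two lemmas are our tools for studying internal homs and for recognizing $\mH$-presentable $\mV$-categories.

\begin{lemma}\label{hom}
Let $\mC,\mD\in\PrV(\mH)$, and let $\mC$ be the $\mH$-closure of a set $I$. Then $\mN=\Fun^\all(\E(\mC),\E(\mD))$ is a presentable $\mV$-module, and $\Fun^\mH(\mC,\mD)$ is the full subcategory of those $F\in\mN$ with $F(X)\in\mD$ for all $X\in I$.
\end{lemma}

\begin{proof}
The $\mV$-category $\mN$ lies in $\ENR(\all)$. Its underlying $\infty$-category is the limit of the cosimplicial diagram $\Fun^{\mathrm L}(\mV^{\ot n}\ot\E(\mC),\E(\mD))$ in $\PrL$, and so is presentable. Since $\E$ is a monoidal left adjoint, $\mN\simeq\Fun^\mH(\mC,\E(\mD))$. This contains $\Fun^\mH(\mC,\mD)$ as the full subcategory of functors landing in $\mD$. An $\mH$-cocontinuous functor lands in $\mD$ as soon as it sends $I$ into $\mD$.
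\end{proof}

\begin{lemma}\label{reflection}
Let $\mC$ be locally small and $\mH$-cocomplete, and let $i:\mA\subset\mC$ be a small full subcategory. Suppose that $N:\mC\to\mP(\mA)$, $X\mapsto\Mor_\mC(i(-),X)$, lands in $\mP_\mH(\mA)$. Then $N:\mC\to\mP_\mH(\mA)$ has a left adjoint $L=(-)*i$. Suppose further that
\begin{enumerate}
\item the counit is an equivalence, and
\item there is a set $S$ of components of the unit $\eta$ such that every $\mH$-cocontinuous functor out of $\mP_\mH(\mA)$ that inverts $S$ inverts all components of $\eta$.
\end{enumerate}
Then $\mC\simeq\mP_\mH(\mA)[S^{-1}]$, so $\mC$ is $\mH$-presentable.
\end{lemma}

\begin{proof}
The colimit $W*i$ exists for $W\in\mP_\mH(\mA)$ by Lemma \ref{saturation}. Its universal property $\Mor_\mC(W*i,X)\simeq\Mor_{\mP(\mA)}(W,NX)$ gives the adjunction.

By (1), precomposition with $L$ identifies functors $\mC\to\mD$ with functors $G:\mP_\mH(\mA)\to\mD$ that invert $\eta$. The inverse is $G\mapsto GN$. As $L$ is a left adjoint, it is $\mH$-cocontinuous. Conversely, let $G$ be $\mH$-cocontinuous and invert $\eta$. The colimit cocone of an $\mH$-weighted diagram $F$ in $\mC$ is the image under $L$ of the colimit cocone of $NF$. Since $GNL\simeq G$, the functor $GN$ sends it to a colimit cocone. So $GN$ is $\mH$-cocontinuous. By (2), $L$ therefore has the universal property of $\mP_\mH(\mA)\to\mP_\mH(\mA)[S^{-1}]$.
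\end{proof}

\subsection{Small enriched $\infty$-categories}

\begin{definition}\label{defbounded}
The class $\mH$ is \emph{bounded} if the $\mH$-closure of any set of objects in any presentable $\mV$-module is small.
\end{definition}

Every set $\mH$ is bounded. Indeed, let $\lambda$ be a regular cardinal that exceeds the number of objects of every $\mJ$ occurring in $\mH$. Then the closure is reached by adjoining colimits $\lambda$ times, and each step preserves smallness.

\begin{proposition}\label{bounded}
If $\mH$ is bounded, then $\PrV(\mH)=\Enr(\mH)$, and this monoidal $\infty$-category is closed with internal hom $\Fun^\mH$.
\end{proposition}

\begin{proof}
By Lemma \ref{generated} every $\mH$-presentable $\mV$-category is small. Conversely, let $\mC\in\Enr(\mH)$. Then $\mP_\mH(\mC)$ is small, so Lemma \ref{reflection} applies with $\mA=\mC$ and with $S$ the set of all components of the unit. Finally, for $\mC,\mD\in\Enr(\mH)$ the $\mV$-category $\Fun^\mH(\mC,\mD)$ has a small space of objects, and it is locally small by Lemma \ref{hom}.
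\end{proof}

\begin{example}
Let $\mV=\mS$ and let $\mK$ be the class of uncountable regular cardinals, viewed as posets. We show that $\mK$ is bounded but not generated by a set.

Let $\mM$ be presentable, and let a given set of objects lie in $\mM^{\nu_0}$. Given $\nu_n$, choose an infinite cardinal $\mu\ge\nu_n$ that bounds the number of objects of $\mM^{\nu_n}$ and the homotopy sets of its mapping spaces. Put $\nu_{n+1}=\mu^{++}$. A chain of sets of size at most $\mu$ has a colimit of size at most $\mu^+$. So for any chain $(X_\alpha)$ in $\mM^{\nu_n}$ the presheaf $\colim_\alpha y(X_\alpha)$ on $\mM^{\nu_n}$ is a $\nu_{n+1}$-small colimit of representables. Hence $\colim_\alpha X_\alpha\in\mM^{\nu_{n+1}}$. A chain of uncountable regular length in $\bigcup_n\mM^{\nu_n}$ has cofinally many terms in a single $\mM^{\nu_n}$. Thus this small union is closed under $\mK$-colimits.

If $\mK$ were generated by a set, it would be generated by its members below some $\lambda\in\mK$. Then $\mP_\mK(\lambda)$ would consist of $\lambda$-compact presheaves. But it contains the final presheaf on $\lambda$, which is a $\lambda$-filtered colimit of representables and is not a retract of a representable.
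\end{example}

\begin{theorem}\label{presentable}
The $\infty$-category $\PrV(\mH)$ is presentable if and only if $\mH$ is generated by a set.
\end{theorem}

\begin{proof}
If $\mH$ is generated by a set $\mH_0$, then $\PrV(\mH)=\Enr(\mH_0)$, which is presentable by \cite[Theorem 1.2]{Heine}.

Conversely, let $\PrV(\mH)$ be presentable. The space of objects of $\mC\in\PrV(\mH)$ is $\Map(\mP_\mH([0]),\mC)$, and so is small. Hence all $\mH$-presentable $\mV$-categories are small, and $\mP_\mH:\Enr\to\PrV(\mH)$ is left adjoint to the forgetful functor. Choose $\lambda$ such that $\Enr$ is $\lambda$-compactly generated and $\mP_\mH([0])$ is $\lambda$-compact in $\PrV(\mH)$. Then the functor that sends $\mJ$ to the space of objects of $\mP_\mH(\mJ)$ preserves $\lambda$-filtered colimits.

Let $\mH_0$ be a set of representatives for the weights $(\mJ_0,W_0)\in\mH^*$ with $\mJ_0$ $\lambda$-compact. For $(\mJ,W)\in\mH$, write $\mJ$ as a $\lambda$-filtered colimit of $\lambda$-compact objects. We find that $W\simeq f_!W_0$ for some $(\mJ_0,W_0)\in\mH_0$ and some $f:\mJ_0\to\mJ$. By Lemma \ref{saturation}, $\mH^*=\mH_0^*$.
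\end{proof}

Next we show that small $\infty$-categories do not suffice for a general class. A space $Z$ is \emph{$X$-null} if $Z\to\Map(X,Z)$ is an equivalence.

\begin{theorem}\label{nosmall}
There is a class $\mK$ of small spaces such that the $\infty$-category $\Cat_\infty(\mK)$ of small $\infty$-categories with $\mK$-indexed colimits has no monoidal structure with internal hom $\Fun^\mK$.
\end{theorem}

\begin{proof}
There are simple acyclic groups of arbitrarily large cardinality. Indeed, every group embeds in an algebraically closed group \cite{Scott}, and algebraically closed groups are simple \cite{Neumann} and acyclic \cite{BDH}.

Let $G$ be simple and acyclic, and let $Z$ be a space all of whose fundamental groups have cardinality less than $|G|$. We claim that $Z$ is $BG$-null. For any base point there is a fibre sequence
\[
\Map_*(BG,\widetilde Z)\to\Map_*(BG,Z)\to\Hom(G,\pi_1Z),
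\]
where $\widetilde Z$ is the universal cover. The base is a point because $G$ is simple. The fibre is contractible by acyclicity and the Postnikov tower of $\widetilde Z$. This proves the claim.

Consequently, let $\mC$ be a small $\infty$-category whose space of objects and whose mapping spaces have fundamental groups of cardinality less than $|G|$. Then every functor $BG\to\mC$ is constant, and its value is its colimit. We say in this case that $G$ \emph{dominates} $\mC$.

We define groups $G_\theta$ for $\theta<\sigma$ by recursion. Let $\mC_\theta\subset\mS$ be the closure of the point under $BG_\alpha$-indexed colimits for $\alpha<\theta$. It is small. Choose a simple acyclic group $G_\theta$ that dominates $\mC_\theta$ and has larger cardinality than all earlier $G_\alpha$. Put $\mK=\{BG_\alpha\mid\alpha<\sigma\}$. Every $G_\beta$ with $\beta\ge\theta$ dominates $\mC_\theta$, so $\mC_\theta\in\Cat_\infty(\mK)$.

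The unit $\mI$ of a monoidal structure as in the statement would corepresent the space of objects, with a universal object $x\in\mI$. So for each $\theta$ there would be a $\mK$-cocontinuous functor $\mI\to\mC_\theta$ sending $x$ to the point. For $\alpha<\theta$ it sends the colimit of the constant $BG_\alpha$-diagram at $x$ to $BG_\alpha$. These spaces are pairwise inequivalent. As $\theta$ is arbitrary, $\mI$ is not small.
\end{proof}

\section{Closedness of the monoidal structure}

In this section we prove Theorems \ref{B} and \ref{C}. The main point is that the closure of a set of objects under an accessible class of weights is an accessible $\infty$-category.

\subsection{Closures under accessible classes}

\begin{lemma}\label{chain}
Let $\kappa<\lambda$ be regular cardinals, and let $\mM,\mN$ be $\lambda$-compactly generated $\infty$-categories. Let $(e_i:\mN\to\mM)$ be a family of fewer than $\lambda$ functors that preserve small limits, small colimits and $\lambda$-compact objects. Let $\mE\subset\mM^\lambda$ be a full subcategory closed under colimits indexed by the poset $\kappa$. Suppose that $X\in\mN$ is such that every $e_iX$ is a $\lambda$-filtered colimit of objects of $\mE$. Then $X$ is a $\lambda$-filtered colimit of $\lambda$-compact objects $U$ with $e_iU\in\mE$ for all $i$.
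\end{lemma}

\begin{proof}
The $\infty$-category $(\mN^\lambda)_{/X}$ is $\lambda$-filtered, and its tautological diagram has colimit $X$. Call $U\to X$ \emph{good} if $e_iU\in\mE$ for all $i$. It suffices to show that every object maps to a good one. For then the good objects, and the good objects under any given object, form $\lambda$-filtered $\infty$-categories. In particular the good objects are cofinal.

Let $\ell_i$ be the left adjoint of $e_i$. It preserves $\lambda$-compact objects because $e_i$ preserves colimits. Starting from a given $U_0\to X$ we construct a chain $(U_\alpha)_{\alpha\le\kappa}$ in $(\mN^\lambda)_{/X}$, taking colimits at limit ordinals. Given $U_\alpha$, the object $e_iU_\alpha$ is $\lambda$-compact. So its map to $e_iX$ factors as $e_iU_\alpha\to E_{\alpha,i}\to e_iX$ with $E_{\alpha,i}\in\mE$. Let $U_{\alpha+1}$ be the pushout over $X$ of
\[
U_\alpha\longleftarrow\coprod_i\ell_ie_iU_\alpha\longrightarrow\coprod_i\ell_iE_{\alpha,i}.
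\]
It is $\lambda$-compact, and $e_iU_\alpha\to e_iU_{\alpha+1}$ factors through $E_{\alpha,i}$.

Fix $i$ and insert these factorizations into the chain $(e_iU_\alpha)_{\alpha<\kappa}$. In the resulting chain both the terms $e_iU_\alpha$ and the terms $E_{\alpha,i}$ are cofinal. Hence $e_iU_\kappa\simeq\colim_{\alpha<\kappa}E_{\alpha,i}$ lies in $\mE$, and $U_\kappa$ is good.
\end{proof}

We recall some facts from \cite[\S\S 5.3.1, 5.4.2]{HTT}. For regular cardinals one writes $\kappa\ll\lambda$ if $\lambda_0^{\kappa_0}<\lambda$ for all $\kappa_0<\kappa$ and $\lambda_0<\lambda$. This holds for $\lambda=(2^\mu)^+$ with $\mu\ge\kappa$. Every small $\kappa$-filtered $\infty$-category receives a cofinal functor from a $\kappa$-filtered poset. If $\kappa\ll\lambda$, such a poset is the $\lambda$-filtered union of its $\kappa$-filtered subsets of size less than $\lambda$. So in this case
\begin{equation}\label{decompose}
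\parbox{0.85\textwidth}{every $\kappa$-filtered colimit is a $\lambda$-filtered colimit of colimits indexed by $\kappa$-filtered posets of size less than $\lambda$.}
\end{equation}

\begin{proposition}\label{closure}
Let $\mH$ be accessible, let $\mM$ be a presentable $\mV$-module and let $\mC\subset\mM$ be the $\mH$-closure of a set $I$. Then $\mC\simeq\Ind_\lambda(\mC\cap\mM^\lambda)$ for arbitrarily large regular cardinals $\lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{saturation} we may assume that $\mH=\mH_0\cup\Filt_\kappa$ for a set $\mH_0$. A colimit preserving functor between presentable $\infty$-categories preserves $\lambda$-compact objects for all large regular $\lambda$. By Theorem \ref{heine}(6) there are therefore arbitrarily large $\lambda>\kappa$ with $\kappa\ll\lambda$ and the following properties:
\begin{enumerate}
\item $\mM$ is $\lambda$-compactly generated and $I\subset\mM^\lambda$.
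\item For $(\mJ,W)\in\mH_0$, the $\mV$-category $\mJ$ has fewer than $\lambda$ objects up to equivalence, and $\Fun(\mJ,\mM)$ is $\lambda$-compactly generated.
\item For $(\mJ,W)\in\mH_0$, the evaluation functors $\Fun(\mJ,\mM)\to\mM$ and the functor $W*(-)$ preserve $\lambda$-compact objects.
\end{enumerate}

Put $\mE=\mC\cap\mM^\lambda$. It is closed under colimits indexed by $\kappa$, since this poset is $\kappa$-filtered and $\lambda$-small. The functor $\Ind_\lambda(\mE)\to\mM$ is fully faithful. Its image $\mC'$ is closed under $\lambda$-filtered colimits and satisfies $I\subset\mC'\subset\mC$. It remains to show that $\mC'$ is closed under $\mH$-weighted colimits.

Let $(\mJ,W)\in\mH_0$ and $F:\mJ\to\mC'$. We apply Lemma \ref{chain} to $\mN=\Fun(\mJ,\mM)$ and the evaluation functors. It shows that $F$ is a $\lambda$-filtered colimit of $\lambda$-compact objects $U_s$ of $\mN$ with values in $\mE$. Each $W*U_s$ lies in $\mC$ and is $\lambda$-compact, so it lies in $\mE$. Hence $W*F\simeq\colim_sW*U_s$ lies in $\mC'$.

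Now let $K$ be a $\kappa$-filtered poset of size less than $\lambda$. The $\infty$-category $\Fun(K,\mM)$ is $\lambda$-compactly generated by the left Kan extensions of objects $Y\in\mM^\lambda$ along the inclusions of points of $K$. The values of these diagrams are $Y$ or initial. So the evaluation functors preserve $\lambda$-compact objects. So does the colimit functor, because its right adjoint preserves colimits. The previous paragraph thus applies again, and $\mC'$ is closed under $K$-indexed colimits. By \eqref{decompose} it is closed under all $\kappa$-filtered colimits.
\end{proof}

\subsection{The tensor product of accessible enriched $\infty$-categories}

The following notion corresponds to conical accessibility of ordinary enriched categories \cite{LT}.

\begin{definition}
A $\mV$-category $\mC$ is \emph{accessible} if it is locally small, it has conical $\lambda$-filtered colimits for some $\lambda$, its underlying $\infty$-category is accessible, and every functor $\Mor_\mC(X,-):\mC\to\mV$ is accessible.
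\end{definition}

\begin{example}\label{subcategory}
Let $\mC$ be a full subcategory of a presentable $\mV$-module $\mM$ that is closed under $\kappa$-filtered colimits. If the underlying $\infty$-category of $\mC$ is accessible, then $\mC$ is accessible. Indeed, colimits in $\mM$ are conical, and $\Mor_\mM(X,-)$ is a right adjoint between presentable $\infty$-categories.
\end{example}

\begin{theorem}\label{closed}
Let $\mH$ be an accessible class of weights.
\begin{enumerate}
\item An $\mH$-cocomplete $\mV$-category is $\mH$-presentable if and only if it is accessible.
\item If $\mC$ and $\mD$ are $\mH$-presentable, so is $\Fun^\mH(\mC,\mD)$. In particular $\PrV(\mH)$ is closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\kappa$ with $\Filt_\kappa\subset\mH^*$.

(1) An $\mH$-presentable $\mV$-category is accessible by Lemma \ref{generated}, Proposition \ref{closure} and Example \ref{subcategory}.

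Conversely, let $\mC$ be accessible and $\mH$-cocomplete. Choose $\lambda_0\ge\kappa$ such that the underlying $\infty$-category of $\mC$ is $\lambda_0$-accessible. Choose $\lambda>\lambda_0$ with $\lambda_0\ll\lambda$ such that $\mV$ is $\lambda$-compactly generated and $\Mor_\mC(X,-)$ preserves $\lambda$-filtered colimits for all $X\in\mC^{\lambda_0}$. Let $\mA\subset\mC$ be the small full subcategory spanned by the $\lambda$-small $\lambda_0$-filtered colimits of objects of $\mC^{\lambda_0}$. By \eqref{decompose} every object of $\mC$ is a $\lambda$-filtered colimit of objects of $\mA$.

The colimits defining the objects of $\mA$ are conical. So for $A\in\mA$ the functor $\Mor_\mC(A,-)$ is a $\lambda$-small limit of functors that preserve $\lambda$-filtered colimits. It preserves them too, since they commute with $\lambda$-small limits in $\mV$. Therefore $N:\mC\to\mP(\mA)$ preserves $\lambda$-filtered colimits. It sends $\mA$ to the representables, and hence sends $\mC$ into $\mP_\mH(\mA)$.

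Let $L$ be the left adjoint given by Lemma \ref{reflection}. The counit $LN\to\mathrm{id}$ is an equivalence on $\mA$, and both functors preserve $\lambda$-filtered colimits. So the counit is an equivalence. By Proposition \ref{closure} there are $\mu\ge\lambda$ and a set $I\subset\mP_\mH(\mA)$ such that every object of $\mP_\mH(\mA)$ is a $\mu$-filtered colimit of objects of $I$. Put $S=\{\eta_W\mid W\in I\}$. Since $NL$ preserves $\mu$-filtered colimits, every component of $\eta$ is a $\mu$-filtered colimit of members of $S$. An $\mH$-cocontinuous functor preserves such colimits. So Lemma \ref{reflection} shows that $\mC$ is $\mH$-presentable.

(2) With the notation of Lemma \ref{hom}, the underlying $\infty$-category of $\Fun^\mH(\mC,\mD)$ is the pullback
\[
\mN\times_{\E(\mD)^I}\mD^I.
\]
The three $\infty$-categories are accessible, by (1) in the case of $\mD^I$. The two functors preserve $\kappa$-filtered colimits. Hence the pullback is accessible \cite[Proposition 5.4.6.6]{HTT} and is closed in $\mN$ under $\kappa$-filtered colimits. By Example \ref{subcategory} the $\mH$-cocomplete $\mV$-category $\Fun^\mH(\mC,\mD)$ is accessible. By (1) it is $\mH$-presentable.
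\end{proof}

\subsection{Obstructions to closedness}

In this subsection $\mV=\mS$ and $\mK$ is a class of small $\infty$-categories. We write $\mS_\mK=\mP_\mK([0])\subset\mS$ for the tensor unit.

\begin{lemma}\label{null}
Suppose that $\PrS(\mK)$ is closed.
\begin{enumerate}
\item If $\mC$ and $\mD$ are $\mK$-presentable, so is $\Fun^\mK(\mC,\mD)$.
\item There is a set $I\subset\mS_\mK$ such that every space that is $X$-null for all $X\in I$ is $X$-null for all $X\in\mS_\mK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mX$ be the internal hom in $\PrS(\mK)$. The comparison functor $\mX\to\Fun^\mK(\mC,\mD)$ induces equivalences on spaces of maps out of $\mP_\mK([0])$ and $\mP_\mK([1])$. These are the spaces of objects and of arrows, so the comparison functor is an equivalence.

(2) By (1) and Lemma \ref{generated}, $\Fun([1],\mS_\mK)\simeq\Fun^\mK(\mP_\mK([1]),\mS_\mK)$ is the $\mK$-closure of a set of maps. Let $I$ consist of their sources and targets, and let $Z$ be $X$-null for all $X\in I$. The maps inverted by $\Map(-,Z)$ include the generators and are closed under colimits in $\Fun([1],\mS)$. So they include $X\to *$ for every $X\in\mS_\mK$.
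\end{proof}

\begin{proposition}\label{coproducts}
Let $\mK$ be the class of small sets. No full subcategory of $\widehat{\mathrm{Enr}}_\mS(\mK)$ that consists of locally small $\infty$-categories and contains $\mP_\mK([0])$ and $\mP_\mK([1])$ is stable under $\Fun^\mK$. In particular $\PrS(\mK)$ is not closed.
\end{proposition}

\begin{proof}
We have $\mS_\mK=\Set$, so such a subcategory would contain $\Fun([1],\Set)$. Decomposing a map into its fibres exhibits $\Fun([1],\Set)$ as the free completion of $\Set$ under coproducts. So the subcategory would contain $\Fun^\mK(\Fun([1],\Set),\Set)\simeq\Fun(\Set,\Set)$. This is not locally small, by the theorem of Freyd and Street \cite{FS} that a locally small category with locally small presheaf category is essentially small. The last claim follows from Lemma \ref{null}(1).
\end{proof}

\begin{example}\label{wc}
The class of weakly contractible $\infty$-categories is accessible. It contains $\Filt_\omega$, and every weakly contractible simplicial set is the filtered union of its countable weakly contractible simplicial subsets. By \cite[\S 4.2.3]{HTT} the class is therefore generated by $\Filt_\omega$ and its countable members.
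\end{example}

The argument with fibres in the next proof follows the theory of closed classes of Dror Farjoun \cite{DF} and Chach\'olski \cite{Ch}.

\begin{theorem}\label{contractible}
Suppose that $\mK$ contains all small weakly contractible $\infty$-categories. Then $\PrS(\mK)$ is closed if and only if $\mK$ is accessible.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{closed}. Assume that $\PrS(\mK)$ is closed, and take $I$ as in Lemma \ref{null}(2). Let $\mK_0$ consist of $I$ and the weakly contractible $\infty$-categories. It is accessible by Example \ref{wc}. For any class $\mK'$, the spaces that lie in its saturation are exactly the objects of $\mS_{\mK'}$ \cite{Rezk}. In particular $\mK_0\subset\mK^*$.

We claim that $\mS_\mK\subset\mS_{\mK_0}$. Let $\mL$ be the class of maps of spaces all of whose fibres lie in $\mS_{\mK_0}$. It contains the equivalences and the maps $X\to *$ for $X\in I$. It is closed under composition, because a fibre of a composite is a colimit of spaces in $\mS_{\mK_0}$ indexed by a space in $\mS_{\mK_0}$.

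The class $\mL$ is also closed under small colimits in $\Fun([1],\mS)$. Let $f:X\to Y$ be the colimit of maps $f_j:X_j\to Y_j$ in $\mL$, and let $p\in Y$. By universality of colimits, the fibre of $f$ over $p$ is a colimit of fibres of the $f_j$. It is indexed by the $\infty$-category of elements of the diagram $j\mapsto Y_j\times_Y\{p\}$. This diagram has contractible colimit, so the indexing $\infty$-category is weakly contractible, and $f\in\mL$. It follows that $\mL$ is stable under cobase change as well.

Now let $X\in\mS_\mK$. The factorization system generated by the maps $X'\to *$ for $X'\in I$ \cite[Proposition 5.5.5.7]{HTT} gives a map $X\to Z$ with the following properties. It lies in $\mL$, the space $Z$ is $X'$-null for all $X'\in I$, and $\Map(Z,Z)\to\Map(X,Z)$ is an equivalence. By the choice of $I$ the space $Z$ is $X$-null. So $Z\to\Map(Z,Z)$ is an equivalence, and $Z$ is contractible. Thus $X\in\mS_{\mK_0}$, as claimed.

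Finally let $K\in\mK$. Its classifying space $|K|$ lies in $\mS_\mK$ and hence in $\mK_0^*$. A colimit over $K$ is a colimit over $|K|$ of colimits over the fibres of $K\to|K|$, and these fibres are weakly contractible. So $K\in\mK_0^*$, and $\mK^*=\mK_0^*$.
\end{proof}

\subsection{Vop\v{e}nka's principle}

\emph{Vop\v{e}nka's principle} for the small universe says that there is no family $(\Gamma_\alpha)_{\alpha<\sigma}$ of small graphs without morphisms between members of distinct indices; see \cite[Chapter 6]{AR}. It fails if $\sigma$ is the least inaccessible cardinal, and it holds if $\sigma$ is a huge cardinal. We use two known results.
\begin{enumerate}
\item[(a)] Under Vop\v{e}nka's principle, a full subcategory of a locally presentable ordinary category that is closed under $\lambda$-filtered colimits for some $\lambda$ is accessible \cite[Theorem 6.17]{AR}.
\item[(b)] There is a functor $G$ from graphs to abelian groups such that $\Hom(G\Gamma,G\Gamma')$ is the free abelian group on $\Hom(\Gamma,\Gamma')$ \cite{Prz}.
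\end{enumerate}

\begin{lemma}\label{vpinfty}
Assume Vop\v{e}nka's principle. Let $\mN$ be a presentable $\infty$-category and $\mC\subset\mN$ a full subcategory closed under $\kappa$-filtered colimits. Then there is a set of objects of $\mC$ such that every object of $\mC$ is a $\kappa$-filtered colimit of objects from this set.
\end{lemma}

\begin{proof}
For some $\lambda\ge\kappa$ we can embed $\mN$ in the $\infty$-category of presheaves of spaces on a small $\infty$-category, as a full subcategory closed under $\lambda$-filtered colimits. This presheaf $\infty$-category is the localization of a locally presentable ordinary category $\mathbf A$ of simplicial presheaves at the objectwise weak equivalences \cite[\S 5.1.1]{HTT}. The localization functor $\gamma$ is essentially surjective. It preserves filtered colimits, because weak equivalences are stable under them.

So $\gamma^{-1}(\mC)\subset\mathbf A$ is closed under $\lambda$-filtered colimits, and it is accessible by (a). After enlarging $\lambda$, each of its objects is a $\lambda$-filtered colimit of objects from a fixed set. Now apply $\gamma$.
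\end{proof}

\begin{theorem}\label{vopenka}
The four conditions of Theorem \ref{C} are equivalent.
\end{theorem}

\begin{proof}
(1) implies (2). Let $\mW\to\Enr$ be the cocartesian fibration classified by $\mJ\mapsto\mP(\mJ)$ and $f\mapsto f_!$. Its objects are the weights. It is also a cartesian fibration, and its base and fibres are presentable. The corresponding contravariant functor $\mJ\mapsto\mP(\mJ)\simeq\Fun(\mJ^{\mathrm{op}},\mV)$ sends small colimits to limits. So $\mW$ is presentable by \cite[Theorem 10.3]{GHN}. Colimits in $\mW$ are given by
\[
\colim_s(\mJ_s,W_s)\simeq\bigl(\mJ,\ \colim_s(f_s)_!W_s\bigr),
\]
where the functors $f_s:\mJ_s\to\mJ$ form a colimit cocone in $\Enr$.

By this formula and Lemma \ref{saturation}, the saturation of any class containing $\Filt_\kappa$ is closed in $\mW$ under $\kappa$-filtered colimits. If $\mH$ is such a class, Lemma \ref{vpinfty} gives a set $\mH_0\subset\mH^*$ that generates $\mH^*$ under $\kappa$-filtered colimits. The class $(\mH_0\cup\Filt_\kappa)^*$ is closed under these colimits too, so it equals $\mH^*$.

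(2) implies (3) by Theorem \ref{closed}, and (4) is a special case of (3).

(4) implies (1). Suppose that Vop\v{e}nka's principle fails. By (b) there are nonzero abelian groups $A_\alpha$ for $\alpha<\sigma$ with $\Hom(A_\beta,A_\alpha)=0$ whenever $\beta\ne\alpha$. So $BA_\alpha$ is $BA_\beta$-null if and only if $\beta\ne\alpha$. Put
\[
\mK=\Filt_\omega\cup\{BA_\alpha\mid\alpha<\sigma\}.
\]
Let $\mX$ be the class of spaces $X$ such that $BA_\alpha$ is $X$-null for all $\alpha$ outside a small set. It contains the point and every $BA_\beta$, hence $|K|$ for every $K\in\mK$.

Let $K\in\mK$ and let $F:K\to\mX$ be a diagram. For all $\alpha$ outside a small set, $Z=BA_\alpha$ is null with respect to $|K|$ and to all values of $F$. For these $\alpha$ we have
\[
\Map(\colim F,Z)\simeq\lim_{K^{\mathrm{op}}}\Map(F(-),Z)\simeq\Map(|K|,Z)\simeq Z.
\]
So $\mX$ is closed under $\mK$-indexed colimits, and $\mS_\mK\subset\mX$.

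If $\PrS(\mK)$ were closed, we could take a set $I\subset\mS_\mK$ as in Lemma \ref{null}(2). Since $I\subset\mX$, some $BA_\alpha$ is $X$-null for all $X\in I$. As $BA_\alpha\in\mS_\mK$, it would be $BA_\alpha$-null, which is a contradiction.
\end{proof}

\section{Applications}

In this section we spell out Theorems \ref{monoidal} and \ref{closed} for some proper classes. None of these statements uses Vop\v{e}nka's principle.

\subsection{Presentable modules and conical colimits}

\begin{corollary}\label{allweights}
We have $\PrV(\all)=\LMod_\mV(\PrL)$.
\end{corollary}

\begin{proof}
Choose a set that generates $\mV$ under colimits. Every $\mP(\mJ)$ is generated under small conical colimits by the tensors of representables with objects of this set. Small conical colimits are generated by finite and filtered ones. So the class $\all$ is accessible. By Theorem \ref{heine}(5) and Example \ref{subcategory}, the accessible objects of $\ENR(\all)$ are the presentable $\mV$-modules. Now apply Theorem \ref{closed}.
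\end{proof}

Theorem \ref{closed} and Example \ref{wc} also give the following.

\begin{corollary}
The accessible $\mV$-categories with any one of the following kinds of conical colimits, and the functors preserving these colimits, form a closed $\bE_k$-monoidal $\infty$-category with small colimits:
\begin{enumerate}
\item $\kappa$-filtered colimits, for a fixed regular cardinal $\kappa$,
\item filtered colimits and geometric realizations,
\item weakly contractible colimits,
\item all small conical colimits.
\end{enumerate}
\end{corollary}

\subsection{A tensor product for $(\infty,n)$-categories with lax colimits}

Let $n\ge1$ and let $\mV=\Cat_{(\infty,n-1)}$ with the cartesian structure. The lax and the oplax colimits indexed by a small $(\infty,n)$-category are weighted colimits \cite[\S 5.4]{Heine}. So we can extend \cite[Corollary 1.4]{Heine} from sets of shapes to classes.

\begin{corollary}
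Let $\mK$ be a class of small $(\infty,n)$-categories, and let $\mH$ be the class of weights for $\mK$-indexed lax colimits, or for $\mK$-indexed oplax colimits.
\begin{enumerate}
\item The $\mH$-presentable $(\infty,n)$-categories are locally small. They form a symmetric monoidal $\infty$-category with small colimits, and the tensor product preserves these in each variable.
\item If $\mK$ is a set, the accessible $(\infty,n)$-categories with conical filtered colimits and $\mH$-weighted colimits form a closed symmetric monoidal $\infty$-category.
\end{enumerate}
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

\bibitem{AK} M.~H.~Albert and G.~M.~Kelly, \emph{The closure of a class of colimits}, J. Pure Appl. Algebra 51 (1988).

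\bibitem{BDH} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980).

\bibitem{CSS} C.~Casacuberta, D.~Scevenels and J.~H.~Smith, \emph{Implications of large-cardinal principles in homotopical localization}, Adv. Math. 197 (2005).

\bibitem{Ch} W.~Chach\'olski, \emph{On the functors $CW_A$ and $P_A$}, Duke Math. J. 84 (1996).

\bibitem{DL} I.~Di Liberti, \emph{General facts on the Scott adjunction}, arXiv:2009.14023.

\bibitem{DF} E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{FS} P.~Freyd and R.~Street, \emph{On the size of categories}, Theory Appl. Categ. 1 (1995).

\bibitem{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017).

\bibitem{Heine} H.~Heine, \emph{The higher algebra of weighted colimits}, arXiv:2406.08925.

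\bibitem{Kelly} G.~M.~Kelly, \emph{Basic concepts of enriched category theory}, London Math. Soc. Lecture Note Series 64, Cambridge University Press, 1982.

\bibitem{KS} G.~M.~Kelly and V.~Schmitt, \emph{Notes on enriched categories with colimits of some class}, Theory Appl. Categ. 14 (2005).

\bibitem{LT} S.~Lack and G.~Tendas, \emph{Virtual concepts in the theory of accessible categories}, arXiv:2205.11056.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Neumann} B.~H.~Neumann, \emph{A note on algebraically closed groups}, J. London Math. Soc. 27 (1952).

\bibitem{Pos} L.~Positselski, \emph{Notes on limits of accessible categories}, arXiv:2310.16773.

\bibitem{Prz} A.~J.~Prze\'zdziecki, \emph{An almost full embedding of the category of graphs into the category of abelian groups}, Adv. Math. 257 (2014), arXiv:1104.5689.

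\bibitem{RZ} D.~Reutter and M.~Zetto, \emph{Enriched $\infty$-categories as marked module categories}, arXiv:2501.07697.

\bibitem{Rezk} C.~Rezk, \emph{Free colimit completion in $\infty$-categories}, arXiv:2210.08582.

\bibitem{Scott} W.~R.~Scott, \emph{Algebraically closed groups}, Proc. Amer. Math. Soc. 2 (1951).

\bibitem{Stefanich} G.~Stefanich, \emph{Presentable $(\infty,n)$-categories}, arXiv:2011.03035.

\end{thebibliography}
\end{document}
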